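# How Much Do Lotteries Help in Multi-Unit Pricing with Private Demands?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer has value $v\min\{a,d\}$ for $a$ units of a good, where the per-unit value $v$ and the demand $d$ are private and arbitrarily correlated. Devanur, Haghpanah and Psomas showed that a deterministic price curve is revenue optimal when the distribution has decreasing marginal revenue. We determine what price curves can lose when nothing is assumed about the distribution.

For possible demands $d_1<\dots<d_k$, let $\kappa=\max_j (d_1+\dots+d_j)/d_j$. The worst-case ratio between the optimal revenue and the revenue of the best price curve is at least $\kappa$, at most $e\kappa$, and at most $(1+o(1))\kappa$ as $\kappa\to\infty$. The constant $e$ cannot be improved. Price curves are therefore a constant approximation for geometrically spaced demands, but can lose a factor of $(1/2+o(1))n$ on the demands $1,\dots,n$.

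For the FedEx problem, and for single-minded buyers over any number of items, the worst-case ratio is exactly $e$. Up to a constant factor, the multi-unit guarantee extends to many buyers and limited supply.

## 1 Introduction

Storage plans, mobile data, compute hours and API calls are sold from price lists. A customer typically values all units about equally until her needs are met, and has no use for more. Following Devanur, Haghpanah and Psomas [11], we describe her by a private per-unit value $v$ and a private demand $d$, drawn jointly from a known distribution.

The optimal mechanism for such a buyer is a menu of lotteries, whereas actual sellers post deterministic *price curves*. The main theorem of [11] reconciles the two under *decreasing marginal revenue* (DMR): $v(1-F_d(v))$ is concave for each conditional value distribution $F_d$. This condition fails even for exponential distributions, and without it the optimal menu can be arbitrarily long [10]. That leaves a basic question: how much can a seller lose by posting a price curve?

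**Example 1 (Lotteries let the seller sell the same units twice).** Take the four types $(100,1)$, $(100^2,2)$, $(100^3,1)$ and $(100^4,2)$, and give type $(v,d)$ weight $1/v$. Offer, in this order:

1. one unit with probability $1/2$, at price $100/2$;
2. two units with probability $1/2$, at price $100^2/2$;
3. one unit, at price $100^3/2$;
4. two units, at price $100^4$.

Each type takes its own option, and the weighted revenue is $5/2$. No price curve earns more than $2\cdot 100/99$ (see the proof of Lemma 5). The menu runs through the demands twice, at two different allocation probabilities, which a price curve cannot do.

Let $D=\{d_1<\dots<d_k\}$ be the set of possible demands. Let $\Gamma(D)$ be the supremum, over all distributions, of the ratio between the optimal revenue and the best deterministic revenue.

**Our first contribution is to determine $\Gamma(D)$ for every $D$: always within a factor of $e$, and asymptotically exactly when it is large.** The answer is
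$$\kappa(D)=\max_{j\le k}\frac{d_1+\dots+d_j}{d_j}.$$

| Possible demands | Worst-case ratio |
|---|---|
| any $D$ | between $\kappa$ and $\min\{k,\ e\kappa,\ \kappa+O(\sqrt{\kappa\log 2\kappa})\}$ |
| $1,2,\dots,n$ | $(1/2+o(1))\,n$ |
| worst set of $k$ demands | exactly $k$ |
| any set of powers of two | at most $2e$ |
| many widely separated demands | tends to $e$ |

**Closely Related Work.** Malakhov and Vohra [16] solve the problem for many buyers, assuming that demands cannot be overstated and that virtual values are monotone in both coordinates. The paper [11] proves that price curves are optimal under DMR, and gives an instance without DMR whose ratio is $15/14$.

Fiat, Goldner, Karlin and Koutsoupias [13] solve the *FedEx problem*, in which the second private parameter is a deadline. Devanur, Goldner, Saxena, Schvartzman and Weinberg [10] study single-minded buyers, who generalize it. In both settings DMR again makes deterministic prices optimal. Without DMR, optimal menus can have exponential size in the FedEx problem [19], and unbounded size for single-minded and multi-unit buyers [10].

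Chawla, Rezvan, Teng and Tzamos [8] show that deterministic prices are a constant approximation for totally ordered items, which include the bundles considered here. Their benchmark is the best *buy-many* mechanism, in which the buyer may purchase repeatedly.

**Comparison.** Our benchmark is the unrestricted optimum, and we make no assumption on the distribution. For this benchmark, serving only the most profitable demand or deadline gives a factor of $k$. We know of no earlier distribution-free bound better than this in any of the three settings. Our results show that the factor $k$ is tight for multi-unit pricing, and that it can be replaced by $e$ in the other two.

**The parameter $\kappa$.** Up to a factor of two, $\kappa(D)$ is the largest number of demands in any window $(x/2,x]$. So what hurts a price curve is the crowding of the demands. Their total number and their range do not matter.

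The bad instances use widely spread values, and this is necessary. If values lie in $[1,H]$, the worst ratio over all demand sets is $\Theta(\sqrt{\log H})$. A monotone hazard rate does not replace DMR even approximately: under that assumption the worst ratio is $\Theta(\sqrt k)$.

**Our Approach.** For a fixed demand, a mechanism amounts to a random posted price whose distribution function is the slope of the buyer's utility $u$ [18]. These prices are not ordered across demands, because incentive compatibility compares utilities and not their slopes. We use instead the random price whose distribution function is $u(y)/y$, where $y=vd$. These prices *are* ordered, and after division by $e$ they collect a $1/e$ fraction of every type's payment.

Ordered prices stop a buyer from overstating her demand. To stop her from understating it, we drop some bundles and discount the others, which costs a factor of $\kappa$.

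The two losses do not multiply when $\kappa$ is large. Where the ordered prices rise quickly with the demand, the original prices are nearly ordered already. Where they rise slowly, one bundle serves many demands at once.

### 1.1 The FedEx problem and single-minded buyers

A single-minded buyer wants one particular set of items, and both the set and its value are private. **Our second contribution is to show that the worst-case ratio for a single-minded buyer is exactly $e$, and that this ratio is already approached in the FedEx problem.** The upper bound holds for any number of items and any correlation.

**Example 2 (A gap of $5/4$ with three deadlines).** The types with deadlines $1,2,3$ have values $2,\varepsilon,4$ and weights $1,2/\varepsilon,1$. Deterministic prices cannot increase with the deadline, so they earn at most $4+\varepsilon$. Now sell day 1 at price $2$, and sell day 2 with probability $1/2$ at price $\varepsilon/2$. The first and third types buy day 1, and the second buys the lottery. The revenue is $5$.

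**Techniques and Difficulties.** As the deadline grows, a deterministic price can only fall. A random price can also rise, provided that it sometimes drops to almost zero in compensation. After such a drop, the seller can serve a second population with much smaller values.

We make each of these populations a scaled copy of an instance that is already bad for deterministic prices. The copies are weighted so that a deterministic seller gains nothing by choosing when to drop. This gives an inequality for the worst-case ratio in terms of itself, which forces the ratio to be $e$.

**Many buyers.** With many buyers and limited supply, offering price curves one buyer at a time earns an $\Omega(1/\kappa)$ fraction of the optimal Bayesian revenue. For geometrically spaced demands, this is a constant approximation for the auction problem of [16] with neither of its assumptions.

### 1.2 Other Related Work

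Myerson [17] and Riley and Zeckhauser [18] showed that lotteries are useless for one good and one buyer. For several goods with correlated values, their advantage can be infinite [5, 15]. With independent values it is constant [2, 7]; see [14] for recent constants.

We borrow several ideas from this literature.

- Lemma 5 separates types by geometric scales, as in Briest et al. [5] and Hart and Nisan [15].
- The integral in Lemma 1 is the revenue of the original menu after its prices are scaled at random, a device used in [5, 9]. The new point is that ordered *deterministic* prices collect this amount.
- Lemma 7 uses the price discount usually attributed to Nisan (see [3]).
- Theorem 4 follows the standard pattern of reducing to single buyers [1, 6] and setting a balanced price [12].

## 2 Model and Main Results

The demands $d_1<\dots<d_k$ are positive integers, and $d_0=0$. A type $(v,d)\in\mathbb R_+\times D$ has value $v\min\{a,d\}$ for $a$ units. Utility is quasi-linear, and the type is drawn from an arbitrary distribution $F$.

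A *lottery* $(A,p)$ consists of a random number of units $A$ and a price $p\ge0$. An incentive compatible and individually rational mechanism is a menu $M$ of lotteries, containing $(0,0)$, from which each type selects an entry of maximum expected utility.[^1] A *price curve* is a finite menu of deterministic entries. As usual, a buyer facing a finite menu breaks ties toward the higher price.

[^1]: Negative prices do not help. If the infimum of the prices is $-s<0$, then every type has utility at least $s$, so all prices can be raised by $s$.

Let $\mathrm{Rev}(F)$ and $\mathrm{DRev}(F)$ be the suprema of the expected revenue over mechanisms and over price curves. Define
$$\Gamma(D)=\sup\{\mathrm{Rev}(F)/\mathrm{DRev}(F):\ 0<\mathrm{DRev}(F)<\infty\}.$$
For $J\subseteq[k]$, write $\kappa(J)$ for $\kappa(\{d_j:j\in J\})$, with $\kappa(\emptyset)=0$. Removing demands never increases $\kappa$.

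**Theorem 1.** *There is an absolute constant $C$ such that, for every demand set $D$ of size $k$ and with $\kappa=\kappa(D)$,*
$$\kappa\ \le\ \Gamma(D)\ \le\ \min\Big\{k,\ \ e\kappa,\ \ \kappa+C\sqrt{\kappa\log(2\kappa)}\Big\}.$$
*Moreover, $\sup_{|D|=k}\Gamma(D)=k$ and $\sup_D\Gamma(D)/\kappa(D)=e$.*

The upper bounds use only bundle sizes in $D$. The lower bounds hold even when bundles of every size are allowed. We do not determine $\Gamma(D)$ exactly for a fixed $D$, and we do not know the true order of $\Gamma(D)-\kappa(D)$.

**Single-minded buyers.** Here the seller has a finite, partially ordered set of services, such as sets of items ordered by inclusion. A type $(y,j)$ has value $y$ for any service $j'\succeq j$ and value $0$ for every other outcome. The FedEx problem is the case of a total order. We define $\mathrm{Rev}$ and $\mathrm{DRev}$ as before.

**Theorem 2.** *For a single-minded buyer with any distribution, $\mathrm{Rev}(F)\le e\cdot\mathrm{DRev}(F)$. No smaller constant works, even for the FedEx problem.*

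**Restricted distributions.** Returning to multi-unit pricing, the next bound does not depend on the demand set.

**Theorem 3.** *Every distribution satisfies $\mathrm{Rev}(F)\le 2e\sqrt{\mathrm{DRev}(F)\cdot\mathbb E[vd]}$. The worst ratio $\mathrm{Rev}/\mathrm{DRev}$ over all demand sets is:*

1. *$\Theta(\sqrt{\log H})$ when all values lie in $[1,H]$, for $H\ge2$;*
2. *$\Theta(\sqrt k)$ when there are at most $k$ demands and every $F_d$ has a monotone hazard rate.*

**Many buyers.** Suppose there are $B\ge d_k$ units and any number of buyers. Their types are independent across buyers and need not be identically distributed. Let $\mathrm{OPT}$ be the supremum of the revenue over Bayesian incentive compatible, interim individually rational mechanisms.

A *sequential pricing* fixes a price curve for each buyer. It visits the buyers in a given order, and stops once more than $B/2$ units have been sold. It is deterministic, dominant-strategy truthful and ex-post individually rational.

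**Theorem 4.** *The supremum of the revenue over feasible sequential pricings is at least $\mathrm{OPT}/\big(4(1+e\kappa(D))\big)$, for every order of the buyers.*

By Theorem 1, a factor of $\kappa(D)$ is necessary already for one buyer. Proofs not given in the main text are in Appendix A.

## 3 Deterministic mechanisms are approximately optimal

This section proves the upper bounds in Theorems 1 and 2. Fix a mechanism with menu $M$, and assume that $\mathrm{DRev}(F)$ is finite. For $P\in[0,\infty]$, write $\mathrm{pay}(P,y)=P$ if $P\le y$, and $\mathrm{pay}(P,y)=0$ otherwise.

**A common description of the two models.** In both models, a type has a *class* $j$ and a *total value* $y$, and values a random allocation $A$ at $y\,w_j(A)$.

- In multi-unit pricing, type $(v,d_j)$ has $y=vd_j$ and $w_j(A)=\mathbb E\min\{A/d_j,1\}$. The classes are ordered as integers.
- For a single-minded buyer, $w_j(A)=\Pr[A\succeq j]$.

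In both cases,
$$0\le w_{j'}(A)\le w_j(A)\le 1\qquad\text{whenever } j\preceq j'. \tag{1}$$
Types with $y=0$ pay nothing, and we ignore them.

Let $u_j(y)=\sup_{(A,p)\in M}\{y\,w_j(A)-p\}$. This function is convex, nondecreasing and 1-Lipschitz, and $u_j(0)=0$. Let $x_j$ be its right derivative, and put
$$p_j(y)=y\,x_j(y)-u_j(y),\qquad g_j(y)=u_j(y)/y .$$

If type $(y,j)$ selects $(A,p)$, then $w_j(A)$ is a subgradient of $u_j$ at $y$, so $p\le p_j(y)$. The revenue of the mechanism is therefore at most
$$R:=\mathbb E\,[p_j(y)].$$
By convexity, $p_j$ is nonnegative and nondecreasing, and $g_j\le x_j\le1$. The function $g_j$ is locally Lipschitz on $(0,\infty)$, with $g_j'(y)=p_j(y)/y^2$ almost everywhere. In particular, it is nondecreasing.

**Two random prices.** Draw a single $\theta$ uniformly from $(0,1)$, and define for all classes
$$X_j=\inf\{y>0:x_j(y)\ge\theta\},\qquad T_j=\inf\{y>0:g_j(y)\ge\theta\},$$
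where $\inf\emptyset=\infty$. For $y>0$, we have $X_j\le y$ exactly when $\theta\le x_j(y)$, and $T_j\le y$ exactly when $\theta\le g_j(y)$.

By (1), $g_{j'}\le g_j$ whenever $j\preceq j'$. Together with $g_j\le x_j$, this gives, for every $\theta$,
$$X_j\le T_j\le T_{j'}\qquad\text{whenever } j\preceq j'. \tag{2}$$

A random price $P$ with distribution function $G$ satisfies $\mathbb E\,\mathrm{pay}(P,y)=\int_0^y(G(y)-G(s))\,ds$. Hence
$$\mathbb E_\theta\,\mathrm{pay}(X_j,y)=p_j(y). \tag{3}$$
So the prices $X_j$ collect everything, but need not be ordered. The prices $T_j$ are ordered, and the next lemma shows that a discount makes them collect a constant fraction.

**Lemma 1.** *For every class $j$ and every $y>0$,*
$$\mathbb E_\theta\,\mathrm{pay}(T_j/e,\,y)=\frac1e\int_0^{ey}\big(g_j(ey)-g_j(s)\big)\,ds\ \ge\ \frac{p_j(y)}e .$$

*Proof.* The equality holds because $\mathrm{pay}(T_j/e,y)=\mathrm{pay}(T_j,ey)/e$ and $T_j$ has distribution function $g_j$. By Tonelli's theorem, the integral equals
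$$\int_0^{ey}t\,g_j'(t)\,dt=\int_0^{ey}\frac{p_j(t)}t\,dt\ \ge\ p_j(y)\int_y^{ey}\frac{dt}t=p_j(y).\qquad\square$$

*Proof of the upper bound in Theorem 2.* Fix $\theta$, and offer each service $j$ at price $T_j/e$, omitting it if this price is infinite. By (2), no service acceptable to class $j$ is cheaper than $j$ itself. So type $(y,j)$ pays $\mathrm{pay}(T_j/e,y)$. Averaging over $\theta$ and applying Lemma 1 gives $\mathrm{DRev}(F)\ge R/e$. $\square$

**From ordered prices to a price curve.** For the rest of this section we work in the multi-unit model. Ordered prices are no longer enough, because a buyer may prefer a smaller and cheaper bundle.

**Lemma 2.** *Let $J\subseteq[k]$ be nonempty, and let $(P_j)_{j\in J}$ be nondecreasing in $j$, with values in $[0,\infty]$. There is a price curve whose revenue is at least*
$$\frac1{\kappa(J)}\sum_{j\in J}\mathbb E\big[\mathrm{pay}(P_j,vd_j)\,\mathbf 1\{d=d_j\}\big].$$
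*Its bundle sizes lie in $\{d_j:j\in J\}$, and each bundle costs at least $\min_{j\in J}P_j/d_j$ per unit.*

*Proof.* Discard the indices with $P_j=\infty$, relabel the rest as $1,\dots,k$, and write $\kappa$ for the parameter of the remaining set. Put
$$r_j=P_j/d_j,\qquad c_j=r_j\Pr[d=d_j,\ v\ge r_j].$$
The sum in the statement is $\sum_jc_jd_j$.

We first choose the bundles. Let $\bar c_j=\max_{i\ge j}c_i$ and $\bar c_{k+1}=0$, and let $S=\{j:\bar c_j>\bar c_{j+1}\}$. For $j\in S$ we have $c_j=\bar c_j$. Let $j^-$ denote the predecessor of $j$ in $S\cup\{0\}$. Summing by parts twice,
$$\sum_{j\in S}c_j(d_j-d_{j^-})=\sum_{j=1}^k(\bar c_j-\bar c_{j+1})d_j\ \ge\ \frac1\kappa\sum_{j=1}^k(\bar c_j-\bar c_{j+1})\sum_{i\le j}d_i=\frac1\kappa\sum_{i}\bar c_id_i\ \ge\ \frac1\kappa\sum_ic_id_i. \tag{4}$$

Next we price them. Set $\pi_0=0$. For $j\in S$ in increasing order, offer $d_j$ units at the price
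$$\pi_j=\min_{l\in S\cup\{0\},\ l<j}\ \{\pi_l+r_j(d_j-d_l)\}.$$
Then $\pi_j\ge r_j(d_j-d_{j^-})$, and by induction $\pi_j\ge d_j\min_ir_i$.

These prices are nondecreasing. To see this, let $i=j^-$, and let $l$ attain the minimum defining $\pi_j$. If $l=i$, then clearly $\pi_j\ge\pi_i$. If $l<i$, then
$$\pi_j=\pi_l+P_j(1-d_l/d_j)\ \ge\ \pi_l+P_i(1-d_l/d_i)\ \ge\ \pi_i .$$

Now take a type $(v,d_j)$ with $j\in S$ and $v\ge r_j$. By the definition of $\pi_j$, she weakly prefers $d_j$ units to every smaller option, including nothing. Larger bundles give her no more value and cost no less. So she pays at least $\pi_j$. The revenue is therefore at least the left side of (4). $\square$

We will also need to round demands down.

**Lemma 3.** *Under any price curve, type $(v,d')$ pays at least as much as type $(v,d)$ whenever $d'\ge d$.*

**Corollary 1.** *Let $J$ and $(P_j)$ be as in Lemma 2, and let $\lfloor i\rfloor$ be the largest element of $J$ that is at most $i$. Then*
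$$\mathbb E_{(v,d_i)\sim F}\ \mathrm{pay}\big(P_{\lfloor i\rfloor},\,vd_{\lfloor i\rfloor}\big)\ \le\ \kappa(J)\,\mathrm{DRev}(F),$$
*where types with $i<\min J$ contribute zero.*

*Proof.* Apply Lemma 2 to the distribution in which each demand $d_i$ with $i\ge\min J$ is replaced by $d_{\lfloor i\rfloor}$. By Lemma 3, the resulting curve earns at least as much on $F$. $\square$

By (2), Corollary 1 applies to the prices $T_j/e$ for every $\theta$. Averaging over $\theta$ and using Lemma 1, we obtain for every $J\subseteq[k]$
$$\mathbb E\big[p_j(y)\,\mathbf 1\{j\in J\}\big]\ \le\ e\,\kappa(J)\,\mathrm{DRev}(F). \tag{5}$$
In particular, $R\le e\kappa\,\mathrm{DRev}(F)$.

This bound is constructive when $F$ has finite support. A best nondecreasing vector $(P_j)$ can be chosen with its finite entries among the total values in the support, so a dynamic program over $j$ finds it. Lemma 2 then turns it into a curve.

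**Removing the factor $e$.** To approach $\kappa$ itself, we charge the exact prices $X_j$ wherever we can.

**Lemma 4.** *For all integers $m\ge1$ and $\ell\ge0$,*
$$\frac{R}{\mathrm{DRev}(F)}\ \le\ \kappa+(2e+1)m+4(\ell+2)\Big(1+\frac\kappa m\Big)+e\kappa\,2^{-\ell}.$$

*Proof.* Call $j$ *crowded* if $j>m$ and $d_{j-m}\ge d_j/2$, and *isolated* otherwise. We use two estimates of $\kappa$.

First, the set of isolated indices has $\kappa\le 2m$. Take any isolated $j_1$, and list the isolated indices below it as $j_1>j_2>\cdots$. Whenever $j_{a+m}$ exists, $d_{j_{a+m}}\le d_{j_a-m}<d_{j_a}/2$. Hence $\sum_ad_{j_a}\le 2m\,d_{j_1}$.

Second, any set $J$ contained in one residue class modulo $m$ satisfies
$$\kappa(J)\le1+\kappa/m. \tag{6}$$
Indeed, for $a\ge1$ the demand $d_{j-am}$ is at most the average of the $m$ demands that follow it. These blocks of $m$ demands are disjoint, so $\sum_{a\ge1}d_{j-am}\le\frac1m\sum_{i\le j}d_i\le\kappa d_j/m$.

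By (3), $R$ is the expectation of $\mathrm{pay}(X_j,y)$ over the type and $\theta$. The following four cases cover all possibilities, and we bound the contribution of each.

*Case 1: $j$ is isolated.* By (5), this case contributes at most $2em\,\mathrm{DRev}(F)$.

*Case 2: $j$ is crowded and $X_j\ge T_{j-m}$.* Fix $\theta$, and let $J$ consist of the indices of this kind in one residue class modulo $m$. If $i<j$ both lie in $J$, then (2) gives
$$X_i\le T_i\le T_{j-m}\le X_j.$$
So the exact prices are ordered on $J$. By Corollary 1 and (6), $J$ contributes at most $(1+\kappa/m)\mathrm{DRev}(F)$. The $m$ residue classes together contribute at most $(\kappa+m)\mathrm{DRev}(F)$.

*Case 3: $j$ is crowded, $X_j<T_{j-m}$, and $T_j\le2^\ell y$.* Let $j'$ be the largest multiple of $m$ that is at most $j$. Since $j-m<j'\le j$,
$$X_j<T_{j'}\le2^\ell y\qquad\text{and}\qquad vd_{j'}\ge y/2.$$
Let $s\in\{0,\dots,\ell+1\}$ be the least integer with $2^{-s}T_{j'}\le y/2$. If $s=0$, this price exceeds $X_j$. If $s>0$, it exceeds $y/4$. In either event,
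$$\mathrm{pay}(X_j,y)\ \le\ 4\sum_{s=0}^{\ell+1}\mathrm{pay}\big(2^{-s}T_{j'},\,vd_{j'}\big).$$
For each $s$ and $\theta$, apply Corollary 1 with $J$ the set of multiples of $m$ and with prices $2^{-s}T_{j'}$. By (6), this case contributes at most $4(\ell+2)(1+\kappa/m)\mathrm{DRev}(F)$.

*Case 4: $T_j>2^\ell y$.* Put $z=2^\ell y$. The tangent to $u_j$ at $y$ gives $u_j(z)\ge zx_j(y)-p_j(y)$. Therefore
$$\Pr_\theta[X_j\le y,\ T_j>z]=\big(x_j(y)-g_j(z)\big)^+\le p_j(y)/z.$$
The payment is at most $y$, so this case contributes at most $2^{-\ell}R\le e\kappa2^{-\ell}\mathrm{DRev}(F)$. $\square$

*Proof of the upper bounds in Theorem 1.* The bound $e\kappa$ is (5) with $J=[k]$.

For the bound $k$, apply Corollary 1 with $J=\{j\}$ and $P_j=X_j$, and use (3). This shows that each class contributes at most $\mathrm{DRev}(F)$ to $R$.

For the last bound, apply Lemma 4 with $\ell=\lceil\log_2\kappa\rceil$ and $m=\lceil\sqrt{\kappa(\ell+2)}\rceil$. $\square$

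## 4 Tightness of the guarantees

This section proves the lower bounds in Theorems 1 and 2. Ratios of revenues do not depend on the total mass of the types, so we use weights that need not sum to one.

**Crowded demands.** The next lemma generalizes Example 1.

**Lemma 5.** *Let $\rho\in(0,1)$. Let $w_1,\dots,w_N\in(0,1]$ be probabilities and $\delta_1,\dots,\delta_N$ be demands such that*
$$w_r\min\{\delta_r,\delta_s\}\le\rho\,w_s\delta_s\qquad\text{for all } r<s. \tag{7}$$
*Let $\lambda>1$ be such that $\lambda^sw_s\delta_s$ is nondecreasing in $s$, and let $\xi\ge1$. Suppose $F$ consists of $N$ groups, where group $s$ has weight $\lambda^{-s}$, demand $\delta_s$, and values in $[\lambda^s,\xi\lambda^s]$. Then*
$$\frac{\mathrm{Rev}(F)}{\mathrm{DRev}(F)}\ \ge\ \frac{(1-1/\lambda)(1-\rho)}{\xi}\cdot\frac{\sum_sw_s\delta_s}{\max_s\delta_s}.$$

*Proof.* Let lottery $s$ give $\delta_s$ units with probability $w_s$, at price $(1-\rho)\lambda^sw_s\delta_s$. A type in group $s$ gets utility at least $\rho vw_s\delta_s>0$ from lottery $s$. By (7), this is at least her value for any earlier lottery, and those lotteries have positive prices. So she buys lottery $s$ or a later one. Later lotteries cost at least as much, and hence
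$$\mathrm{Rev}(F)\ge(1-\rho)\sum_sw_s\delta_s.$$

By Lemma 3, raising every demand to $\delta=\max_s\delta_s$ does not decrease $\mathrm{DRev}$. With only one demand, (3) shows that no mechanism beats the best posted price for $\delta$ units. The types with $v\ge r$ have total weight at most $\xi/(r(1-1/\lambda))$. Hence $\mathrm{DRev}(F)\le\delta\xi/(1-1/\lambda)$. $\square$

**A recursive FedEx instance.** An *instance* is a finite list of types $t=1,\dots,n$. Type $t$ has value $y_t>0$ and weight $\mu_t>0$, and accepts delivery on days $1,\dots,t$. In a deterministic menu, the cheapest acceptable price is nonincreasing in $t$. So the optimal deterministic revenue is
$$\mathrm{Det}=\max_{P_1\ge\dots\ge P_n}\ \sum_t\mu_t\,\mathrm{pay}(P_t,y_t).$$

A *schedule* is a list of nonnegative, finitely supported random prices $Z_1,\dots,Z_n$ such that $\mathbb E(y-Z_t)^+$ is nondecreasing in $t$ for every $y$. Its revenue is $\sum_t\mu_t\,\mathbb E\,\mathrm{pay}(Z_t,y_t)$.

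As in [13], a mechanism attains this revenue. Give type $t$ delivery on day $t$ with probability $\Pr[Z_t\le y_t]$, at price $\mathbb E\,\mathrm{pay}(Z_t,y_t)$. Her utility is $\mathbb E(y_t-Z_t)^+$. The lottery of an earlier type $s$ gives her at most $\mathbb E(y_t-Z_s)^+$, which is no larger. The lotteries of later types are worthless to her.

Let $\gamma$ be the supremum, over instances and schedules, of the revenue divided by $\mathrm{Det}$. By Section 3, $1\le\gamma\le e$.

**Lemma 6.** *For every real $q>1$ and every integer $N\ge2$,*
$$\gamma\ \ge\ \frac{eN\ln q}{1+N(q-1)}.$$

*Proof.* Take an instance $I$ with $\mathrm{Det}=1$, and a schedule $(Z_s)$ for it with revenue $c$. Let $K$ bound all its values and prices, and let $W$ be its total weight. For a small $\varepsilon\in(0,1)$, put
$$\beta=\frac q{e\ln q},\qquad a_t=\beta(q^N-q^t),\qquad\sigma_t=\varepsilon^{N-t}.$$

For $t<N$, let $I_t$ be a copy of $I$ with values multiplied by $\sigma_t$ and weights multiplied by $a_t/\sigma_t$. Its optimal deterministic revenue is $a_t$. For $t\le N$, let $b_t$ be a single type with value $q^t$ and weight $1$. The new instance is the concatenation
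$$b_1,\ I_1,\ b_2,\ I_2,\ \dots,\ b_{N-1},\ I_{N-1},\ b_N.$$

*Deterministic prices.* Fix nonincreasing prices. Let $\tau$ be the least index such that some type in $I_\tau$ buys, with $\tau=N$ if there is none. The copies before $I_\tau$ yield nothing, and $I_\tau$ yields at most $a_\tau$, where $a_N=0$.

Suppose $b_s$ is the first of $b_1,\dots,b_\tau$ to buy. Each of $b_s,\dots,b_\tau$ then pays at most $q^s$. With $h=\tau-s+1$, together they pay at most
$$hq^s=q^{\tau+1}\,hq^{-h}\le\beta q^\tau,$$
because $hq^{-h}\le1/(e\ln q)$.

If $\tau<N$, every type after $I_\tau$ faces a price of at most $\sigma_\tau K$. We have $\sigma_\tau\le\varepsilon$, and $\sigma_\tau/\sigma_t\le\varepsilon$ for $t>\tau$. So these types pay at most $\varepsilon K(N+W\sum_ta_t)$ in total.

Since $\beta q^\tau+a_\tau=\beta q^N$, the new instance satisfies
$$\mathrm{Det}\le\beta q^N+\varepsilon K\Big(N+W\sum_ta_t\Big). \tag{8}$$

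*A schedule.* Fix $\bar q>q$, and put $\alpha_t=\bar q^{\,1-t}$. Type $b_t$ faces the price $q^t$ with probability $\alpha_t$, and the price $0$ otherwise. The copy in $I_t$ of type $s$ faces the price
$$\begin{cases}q^{t+1}&\text{with probability }\alpha_{t+1},\\ \sigma_tZ_s&\text{with probability }\alpha_t-\alpha_{t+1},\\ 0&\text{with probability }1-\alpha_t.\end{cases}$$

We check that $\mathbb E(y-Z)^+$ never decreases along the list.

- Inside $I_t$, this is inherited from $(Z_s)$.
- From the end of $I_t$ to $b_{t+1}$, the only change is that the middle price falls to $0$.
- From $b_t$ to the start of $I_t$, the mass $\alpha_t$ at $q^t$ is replaced by an equal mass with mean at most $q^{t+1}/\bar q+\varepsilon K$. This mean is at most $q^t$ once $\varepsilon K\le q(1-q/\bar q)$. Jensen's inequality then applies, since $(y-z)^+$ is convex and nonincreasing in $z$.

So this is a schedule. Its revenue is at least
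$$\sum_{t\le N}\alpha_tq^t+c\sum_{t<N}(\alpha_t-\alpha_{t+1})\,a_t. \tag{9}$$

*The ratio.* Let $\varepsilon\to0$, and then let $\bar q\to q$. In the limit, $\alpha_tq^t=q$ and $(\alpha_t-\alpha_{t+1})q^t=q-1$. Hence (9) tends to
$$qN+c\beta\big(q^N-1-N(q-1)\big).$$
Comparing with (8) and letting $c\to\gamma$ gives
$$\gamma\,\beta q^N\ \ge\ qN+\gamma\beta\big(q^N-1-N(q-1)\big).$$
Since $\gamma$ is finite, we may cancel $\gamma\beta q^N$. This leaves $\gamma\beta(1+N(q-1))\ge qN$, which is the claim. $\square$

*Proof of the lower bound in Theorem 2.* In Lemma 6, let $N\to\infty$ and then $q\to1$. This gives $\gamma\ge e$. $\square$

**Back to multi-unit pricing.** Widely separated demands behave like deadlines, with a larger demand playing the role of an earlier deadline.

**Lemma 7.** *For every $\eta>0$ there is an $n$ such that $\Gamma(\{1,L,\dots,L^{n-1}\})\ge e-\eta$ for all sufficiently large integers $L$.*

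*Proof of the remaining claims of Theorem 1.* We first show that $\Gamma(D)\ge\kappa(D)$. Let $j^*$ attain the maximum defining $\kappa(D)$. Choose $\rho\in(0,1)$ with $d_{j-1}\le\rho d_j$ for all $j$.

Order the pairs $(i,j)\in[n]\times[j^*]$ lexicographically. Give the pair $(i,j)$ the probability $\rho^{n-i}$ and the demand $d_j$. Condition (7) holds: an earlier pair with the same $i$ has at most $\rho$ times the demand, and one with a smaller $i$ has at most $\rho$ times the probability.

For all large $\lambda$, Lemma 5 with $\xi=1$ gives
$$\Gamma(D)\ \ge\ (1-1/\lambda)(1-\rho^n)\,\frac{d_1+\dots+d_{j^*}}{d_{j^*}}.$$
Letting $\lambda,n\to\infty$ proves $\Gamma(D)\ge\kappa(D)$.

Next, $\kappa(\{L+1,\dots,L+k\})\to k$ as $L\to\infty$, so $\sup_{|D|=k}\Gamma(D)=k$. Finally, the demand sets in Lemma 7 have $\kappa\le L/(L-1)$, so $\sup_D\Gamma(D)/\kappa(D)=e$. $\square$

## A Deferred Proofs

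**Proof of Lemma 3.** Suppose $(v,d)$ selects $(a,\pi)$, while $(v,d')$ selects $(a',\pi')$ with $\pi'<\pi$. The first choice implies
$$v\big(\min\{a,d\}-\min\{a',d\}\big)\ge\pi-\pi'>0,$$
so $a>a'$. Replacing $d$ by $d'$ can then only increase the left side. So $(v,d')$ weakly prefers $(a,\pi)$, which contradicts the tie-breaking rule. $\square$

**Proof of Lemma 7.** Take a FedEx instance with $n$ types, and a schedule with revenue at least $(e-\eta/2)\mathrm{Det}$. Let $V=\sum_t\mu_ty_t$. Replace type $t$ by the multi-unit type with demand $\delta_t=L^{n-t}$ and per-unit value $y_t/\delta_t$, keeping its weight.

Consider any price curve, with bundles of any size. If type $t$ buys at most $\delta_t/L$ units, she pays at most $y_t/L$. If she buys more, her bundle fully satisfies every later type, so no later type pays more than she does. The payments of the types of this second kind are thus nonincreasing in $t$, and each is at most the type's value. Their weighted sum is therefore at most $\mathrm{Det}$. Hence
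$$\mathrm{DRev}\le\mathrm{Det}+V/L.$$

Now take the FedEx mechanism of the schedule, in which type $t$ pays $p_t$. Replace delivery on day $t$ by $\delta_t$ units, and multiply all prices by $1-\varepsilon$. Type $t$ values her own lottery and all earlier ones as before. Her value for a later lottery rises by at most $y_t/L$.

Suppose she now selects an entry whose original price was $p$. Adding her incentive constraints in the two menus gives $\varepsilon(p_t-p)\le y_t/L$. Therefore
$$\mathrm{Rev}\ge(1-\varepsilon)\Big(\sum_t\mu_tp_t-\frac V{\varepsilon L}\Big).$$
Take $\varepsilon=L^{-1/2}$ and let $L$ be large. $\square$

**Proof of Theorem 3.** Let $V=\mathbb E[vd]$. We may assume $0<\mathrm{DRev}(F)<V<\infty$, since otherwise the inequality is immediate. Put $\eta=\sqrt{\mathrm{DRev}(F)/V}\in(0,1)$.

Build a set $J$ greedily. Start with the index $1$, and repeatedly add the first index whose demand is at least $1/(1-\eta)$ times the last demand added. Then $\kappa(J)\le1/\eta$, and $d_i-d_{\lfloor i\rfloor}\le\eta d_i$ for all $i$.

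Fix a mechanism, and in the notation of Section 3 define
$$G_i(s)=d_i\,g_i(sd_i)=\sup_{(A,p)\in M}\{\mathbb E\min\{A,d_i\}-p/s\}.$$
For $j=\lfloor i\rfloor$ we have $G_i-\eta d_i\le G_j\le G_i$. We apply Lemma 1 first to class $j$ and then to class $i$, changing variables in the integral each time:
$$\begin{aligned}\mathbb E_\theta\,\mathrm{pay}(T_j/e,vd_j)&=\frac1e\int_0^{ev}\big(G_j(ev)-G_j(s)\big)\,ds\\&\ge\frac1e\int_0^{ev}\big(G_i(ev)-G_i(s)\big)\,ds-\eta vd_i\ \ge\ \frac{p_i(vd_i)}e-\eta vd_i.\end{aligned}$$
Corollary 1 now gives $R/e-\eta V\le\mathrm{DRev}(F)/\eta$. That is, $R\le2e\sqrt{\mathrm{DRev}(F)\,V}$.

*Upper bounds.* A price of $r$ per unit earns $r\,\mathbb E[d\,\mathbf 1\{v\ge r\}]$. If values lie in $[1,H]$, then
$$V=\int_0^H\mathbb E[d\,\mathbf 1\{v\ge r\}]\,dr\le(1+\ln H)\,\mathrm{DRev}(F).$$

A nonnegative random variable with a monotone hazard rate is at least its mean with probability at least $1/e$ [4]. Offering only $d_j$ units, at the price $d_j\,\mathbb E[v\mid d=d_j]$, therefore earns at least $\mathbb E[vd\,\mathbf 1\{d=d_j\}]/e$. Summing over $j$ gives $V\le ek\,\mathrm{DRev}(F)$.

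Substituting these two estimates into the inequality gives both upper bounds.

*Lower bounds.* Let $h\ge1$, $n=2h+1$ and $\rho=1-1/n$. Order the pairs $(i,j)\in[n]\times[h]$ lexicographically. Give the pair $(i,j)$ the probability $\rho^{n-i}$ and the demand $n(h+j)+i$.

These $nh$ demands are distinct and lie in $[n^2/2,n^2]$. For a fixed $i$, consecutive demands differ by $n$, so their ratio is at most $\rho$. Hence (7) holds, and $\lambda=2$ is admissible.

Let the values in group $s$ be uniform on $[2^s,2^{s+1}]$. Lemma 5 with $\xi=2$ gives a ratio of at least
$$(1-\rho^n)\,h/8\ \ge\ (1-1/e)\,h/8.$$
There are $O(h^2)$ demands, and all values lie in $[1,2^{O(h^2)}]$. Each $F_d$ is uniform, and so has a monotone hazard rate.[^2] This proves both lower bounds. $\square$

[^2]: This is consistent with [11], whose argument needs $v(1-F_d(v))$ to be concave on one range $[0,\bar V]$ common to all demands. Uniform distributions with different right endpoints do not have this property.

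**Proof of Theorem 4.** Fix a Bayesian incentive compatible, interim individually rational mechanism. Let $Q>0$ be any finite number not exceeding its revenue, and put $c=Q/(2B)$. By independence, the interim allocation and payment rule of each buyer is a single-buyer mechanism.

By individual rationality, a type with $v<c$ pays at most $c$ times her expected number of units. All such types together pay at most $cB=Q/2$ in expectation. So the types with $v\ge c$ pay at least $Q/2$.

Split the demands into those that are at most $B/2$ and those that are larger. For one of the two parts, with index set $J$, the types with $v\ge c$ and demand in that part pay at least $Q/4$.

For each buyer, form the prices $T_j$ from her interim mechanism, and set
$$P_j=\max\{T_j/e,\ cd_j\}\qquad(j\in J).$$
These prices are nondecreasing in $j$. For $v\ge c$ they satisfy $\mathrm{pay}(P_j,vd_j)\ge\mathrm{pay}(T_j/e,vd_j)$.

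Apply Lemmas 1 and 2, choosing a suitable $\theta$ for each buyer. We obtain price curves whose stand-alone revenues sum to at least $Q/(4e\kappa)$. Their bundle sizes lie in the chosen part, and every unit costs at least $c$.

Run the sequential pricing with these curves. It is feasible. If the bundles have size at most $B/2$, then at least $B/2$ units remain whenever a buyer is visited. If they are larger, then the first sale ends the process, and $d_k\le B$.

Let $\alpha$ be the probability that more than $B/2$ units are sold, and let $Q'$ be the revenue. Every unit costs at least $c$, so
$$Q'\ge\alpha cB/2=\alpha Q/4.$$
Each buyer is visited with probability at least $1-\alpha$, independently of her own type, so
$$Q'\ge(1-\alpha)\,Q/(4e\kappa).$$
Adding $e\kappa$ times the second inequality to the first gives $(1+e\kappa)Q'\ge Q/4$. Letting $Q$ approach $\mathrm{OPT}$ completes the proof. $\square$
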